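\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Essential self-adjointness on Sierpinski gaskets]{Sharp conditions for the essential self-adjointness of magnetic Schr\"odinger operators on Sierpinski gaskets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider magnetic Schr\"odinger operators on the Sierpinski gasket with the Kusuoka measure and an electric potential in $L_2$. Such an operator is essentially self-adjoint on smooth functions of the harmonic coordinates if and only if the vector potential is in $L_4$ and its divergence is in $L_2$. For the domain of the Laplacian to be a core, the sharp exponent is not $4$ but $\log 625/\log(125/27)$. The proofs rest on optimal gradient estimates, which also settle a conjecture of Strichartz and Tse on harmonic energy measures. Finally, we show that no finite exponent suffices for the gaskets of all dimensions.
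\tableofcontents
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to determine for which potentials the magnetic Schr\"odinger operator
\[H^{a,V}=(-i\partial-a)^\ast(-i\partial-a)+V\]
on the Sierpinski gasket is essentially self-adjoint on its natural domains. This operator was introduced by Hinz and Teplyaev \cite{HT}, who used the $1$-forms of Cipriani and Sauvageot \cite{CS} and the Kusuoka measure $\nu$. Their main result, \cite[Theorem 4.1]{HT}, concerns bounded $a$ and $V$. It asserts that the form of $H^{a,V}$ is closed and that the domain of the energy Laplacian $\Delta_\nu$ is a domain of essential self-adjointness. In the remark after that theorem they point to the Euclidean theory as a model for improvements.

On $\mathbb{R}^n$ the definitive result is due to Leinfelder and Simader \cite{LS}. For $V\geq 0$, the operator is essentially self-adjoint on $C_c^\infty$ as soon as it is defined there, that is, when locally $a\in L_4$, $\operatorname{div}a\in L_2$ and $V\in L_2$. On fractals, later work has dealt with forms and spectra. Hinz and Rogers \cite{HR} proved closedness for square integrable $a$ on a class of resistance spaces which includes the gasket. Hinz \cite{H15} obtained closed extensions and Feynman-Kac-It\^o formulas for symmetric Markov processes, and spectra for locally exact potentials were studied in \cite{HKMRS}. We know of no earlier criterion in this setting that identifies an operator core for general unbounded potentials.

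Our main result, Theorem \ref{T:main}, is that the Leinfelder-Simader conditions are necessary and sufficient on the gasket. The core consists of smooth functions of the harmonic coordinates. For the larger space $\dom\Delta_\nu$ considered in \cite{HT} the answer is different. Put
\begin{equation}\label{E:exponents}
p_\ast:=\frac{4\log 5}{\log(27/5)}=3.817\ldots,\qquad q_\ast:=\frac{4\log 5}{\log(125/27)}=4.200\ldots,
\end{equation}
so that $1/p_\ast+1/q_\ast=1/2$. Theorem \ref{T:domain} characterizes the potentials for which $\dom\Delta_\nu$ is a core. It gives $\dom H^{a,V}=\dom\Delta_\nu$ if $a$ is in weak $L_{q_\ast}$ and both $V$ and the divergence of $a$ are in $L_2$. No weaker condition on the tail of $|a|$ is enough.

The Euclidean proof uses the inequality $\|\nabla f\|_4^2\leq C\|f\|_\infty\|\Delta f\|_2$. On the gasket it fails, because the best integrability exponent for gradients of functions in $\dom\Delta_\nu$ is $p_\ast<4$, Theorem \ref{T:gradient}. To find this exponent we need to know how often a harmonic function has a small gradient. Energy measures of nonconstant harmonic functions are mutually absolutely continuous \cite{Hino}, and Strichartz and Tse \cite{ST} conjectured that the densities are in $L_p$ for all $p<\log15/\log9$. Tsougkas \cite{Ts} recently proved this for $p<\log(35/3)/\log 9$, and in the full range when the denominator comes from the boundary values $(0,1,-1)$. Theorem \ref{T:ST} proves the whole conjecture, with a weak type bound at the endpoint. Its proof uses the lattice coding of \cite{Ts}. The new step is an induction that passes from one harmonic function to all of them.

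Section \ref{S:test} fixes the setting and discusses test functions. Section \ref{S:gradient} contains the gradient estimates, and Section \ref{S:magnetic} the results on self-adjointness. In Section \ref{S:other} we show that these depend on the geometry. For each $q<\infty$, every gasket of sufficiently high dimension carries a divergence free potential in $L_q$ for which essential self-adjointness fails, Theorem \ref{T:counter}.

The letters $c$ and $C$ denote positive constants which may change from line to line. A \emph{core} for a self-adjoint operator is a subspace of its domain on which it is essentially self-adjoint.

\section{Test functions on the Sierpinski gasket}\label{S:test}

We first recall some standard facts, see \cite{HT,Ki93,Ki01,Ku89}. Let $K$ be the Sierpinski gasket with corners $p_1,p_2,p_3$ and contractions $\varphi_i(x)=(x+p_i)/2$. For a word $w$ of length $|w|=n$ let $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$. We call $K_w=\varphi_w(K)$ an \emph{$n$-cell}, and $\mathcal{V}_n$ is the set of corners of $n$-cells. Let $(\E,\F)$ be the standard energy form on complex valued functions, and let $r=3/5$. The energy measures $\nu_{f,g}$, normalized by $\nu_{f,g}(K)=\E(f,g)$, have no atoms and satisfy
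\begin{equation}\label{E:scaling}
\nu_{f,g}|_{K_w}=r^{-|w|}(\varphi_w)_\ast\nu_{f\circ\varphi_w,g\circ\varphi_w},\qquad \osc_{K_w}f\leq Cr^{|w|/2}\nu_f(K_w)^{1/2}.
\end{equation}

Let $E=\{x\in\mathbb{R}^3:x_1+x_2+x_3=0\}$. For $x\in E$ let $h_x$ be the harmonic function with boundary values $x$, and let $\nu_x$ be its energy measure. We give $E$ the Euclidean norm $|x|=\E(h_x)^{1/2}$. If $e_1,e_2$ is an orthonormal basis, the \emph{Kusuoka measure} is $\nu=\nu_{e_1}+\nu_{e_2}$. It does not depend on the basis. The \emph{harmonic coordinates} $h=(h_{e_1},h_{e_2})$ embed $K$ homeomorphically into $\mathbb{R}^2$. Up to an additive constant, $h_x\circ\varphi_i=\frac15h_{A_ix}$, where
\[(A_ix)_i=3x_i,\qquad (A_ix)_j=x_j-x_i\quad(j\neq i).\]
Let $P_i$ be the orthogonal projection of $E$ with kernel $\{x_i=0\}$. On its range all coordinates other than the $i$-th agree. Therefore
\begin{equation}\label{E:turn}
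A_i^n=I+(3^n-1)P_i,\qquad P_kA_jP_i=0\quad\text{for distinct $i,j,k$.}
\end{equation}
With $A_w=A_{w_n}\cdots A_{w_1}$ we obtain from (\ref{E:scaling})
\begin{equation}\label{E:cells}
\nu_x|_{K_w}=15^{-n}(\varphi_w)_\ast\nu_{A_wx},\qquad \nu_x(K_w)=15^{-n}|A_wx|^2\leq r^n|x|^2.
\end{equation}
Since $A_w$ is invertible, a harmonic function on a cell is the restriction of an affine function of $h$.

Lebesgue spaces $L_p$ and Lorentz spaces $L_{p,q}$ refer to $\nu$ unless stated otherwise, and $[g]$ is the mean of $g\in L_1$. We equip $\F$ with the norm $(\E(f)+\|f\|_2^2)^{1/2}$. It embeds compactly into $C(K)$, so for each $\varepsilon>0$,
\begin{equation}\label{E:sup}
\|f\|_\infty^2\leq\varepsilon\,\E(f)+C_\varepsilon\|f\|_2^2,\quad f\in\F.
\end{equation}

The Hilbert space $\Hh$ of $1$-forms, or vector fields, is a direct integral over $\nu$ with one-dimensional fibers, \cite[Section 2]{HT}. We write $\omega\cdot\eta$ for the scalar product in the fibers, linear in $\omega$, and $|\omega|$ for the length. The space of measurable sections with $\|\omega\|_p:=\||\omega|\|_p<\infty$ is denoted by $\Hh_p$. The gradient $\partial:\F\to\Hh=\Hh_2$ obeys the Leibniz and chain rules, and $\partial f\cdot\partial g=d\nu_{f,g}/d\nu$. In particular $|\partial h_x|\leq|x|$. We write $\partial^\ast\omega\in L_2$ if there is a function $\partial^\ast\omega$ in $L_2$, the \emph{divergence}, with $\langle\partial^\ast\omega,f\rangle=-\langle\omega,\partial f\rangle_\Hh$ for all $f\in\F$.

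The generator of $(\E,\F)$ in $L_2$ is $\Delta_\nu=\partial^\ast\partial$. For $g\in L_1$ define $Gg\in\F$ by $[Gg]=0$ and
\[\E(Gg,\psi)=\int_K(g-[g])\overline{\psi}\,d\nu,\quad\psi\in\F.\]
Then $g\mapsto Gg+[g]$ is an isomorphism from $L_2$ onto $\dom\Delta_\nu$ with the graph norm.

For harmonic $g$ we have $\E(g,\psi)=\sum_idg(p_i)\overline{\psi(p_i)}$, where the normal derivative $dh_x(p_i)$ is a fixed positive multiple of $x_i$. If $g_1,g_2$ are real and harmonic and $F$ is smooth, with partial derivatives $F_k$ and $F_{kl}$ evaluated at $(g_1,g_2)$, the Leibniz and chain rules give
\begin{equation}\label{E:Green}
\E(F(g_1,g_2),\psi)=\sum_{i}\Big(\sum_kF_k\,dg_k\Big)(p_i)\overline{\psi(p_i)}-\int_K\sum_{k,l}F_{kl}\,\partial g_k\cdot\partial g_l\:\overline{\psi}\,d\nu,
\end{equation}
cf. \cite{T08}. The same formula holds on each cell. We call the coefficient of $\overline\psi$ at a corner the \emph{flux}. A continuous function which is a smooth function of $h$ on each $n$-cell therefore lies in $\dom\Delta_\nu$ exactly when its fluxes add up to zero at each point of $\mathcal{V}_n$. In particular, $\dom\Delta_\nu$ contains the space of \emph{test functions}
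\[\mathcal{D}:=\{F\circ h:\ F\in C^\infty(\mathbb{R}^2),\ F\text{ is constant near each }h(p_i)\}.\]

A \emph{step function} is a function which, for some $n$, is a.e. constant on each $n$-cell. Let $\mathcal{P}$ be the space of all $f\in\dom\Delta_\nu$ such that $\Delta_\nu f$ is a step function. It is dense in $\dom\Delta_\nu$, hence in $\F$. If $\Delta_\nu f$ equals the constant $b$ on a cell, then $f-b|h|^2/2$ is harmonic there by (\ref{E:Green}). So each $f\in\mathcal{P}$ is cellwise a polynomial of degree at most two in $h$, and $\partial f$ is bounded.

\begin{proposition}\label{P:approx}
For each $f\in\mathcal{P}$ there are $f_k\in\mathcal{D}$ such that $f_k\to f$ uniformly, $\partial f_k\to\partial f$ boundedly a.e., and $\Delta_\nu f_k\to\Delta_\nu f$ in $L_2$.
\end{proposition}

The proof uses cut-off functions. Let $s$ and $t$ be the harmonic functions with boundary values $(0,1,1)$ and $(0,1,-1)$, so that $s\circ\varphi_1=rs$ and $t\circ\varphi_1=t/5$. Fix $\chi\in C^\infty(\mathbb{R})$ equal to $1$ on $(-\infty,r]$ and to $0$ on $[4/5,\infty)$, and put $\chi_k=\chi(r^{-k}s)$. By the maximum principle, $\chi_k=1$ on $K_{1^{k+1}}$ and $\chi_k=0$ outside $K_{1^k}$.

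\begin{lemma}\label{L:cutoff}
Let $Q$ be a homogeneous quadratic polynomial. The functions $\chi_kt$ and $\chi_kQ(s,t)$ have zero flux at $p_1,p_2,p_3$, their gradients are bounded uniformly in $k$, and
\[\|\Delta_\nu(\chi_kt)\|_2\leq C(5/27)^{k/2},\qquad\|\Delta_\nu(\chi_kQ(s,t))\|_2\leq Cr^{k/2}.\]
\end{lemma}

\begin{proof}
The fluxes vanish because $s(p_1)=t(p_1)=dt(p_1)=0$. On $K_{1^k}$ we have $|s|\leq r^k$ and $|t|\leq5^{-k}$. This bounds the first derivatives of both functions with respect to $(s,t)$, and the second derivatives of $\chi_kQ$. Since $\nu(K_{1^k})\leq2r^k$, the last estimate follows. Finally,
\[|\Delta_\nu(\chi_kt)|\leq C(r^{-2k}5^{-k}+r^{-k}|\partial t|)\one_{K_{1^k}}\]
and $\nu_t(K_{1^k})=15^{-k}\E(t)$. Both terms have squared norm at most $C(5/27)^k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:approx}]
Let $\Delta_\nu f$ be constant on $n$-cells. For $p\in\mathcal{V}_n\setminus\mathcal{V}_0$ choose an affine function $g_p$ of $h$ that has the same value and flux at $p$ as $f$ in one of the two adjacent $n$-cells. For both functions the two fluxes at $p$ add up to zero, so they agree in the other cell as well. For $p\in\mathcal{V}_0$ let $g_p$ be the constant $f(p)$.

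Identify an $n$-cell containing $p$ with $K$ so that $p$ becomes $p_1$. As $f-g_p$ has zero value and flux at $p$, it takes the form $bt+Q(s,t)$. Subtract $\chi_k(bt+Q(s,t))$ from $f$ on this cell, and do so for all $n$-cells and their corners. Call the result $f_k$. By (\ref{E:cells}), $\nu|_{K_w}$ is comparable to $(\varphi_w)_\ast\nu$ for each of the finitely many cells. Lemma \ref{L:cutoff} thus gives the three kinds of convergence.

Near $p\in\mathcal{V}_n$ we have $f_k=g_p$. Hence $f_k$ is a smooth function of $h$ near every point of $K$, and it is constant near each $p_i$. As $h$ is an embedding, a partition of unity in $\mathbb{R}^2$ shows that $f_k\in\mathcal{D}$.
\end{proof}

\section{Gradient estimates}\label{S:gradient}

We begin with harmonic functions. Let $\alpha:=\log(5/3)/\log3=0.464\ldots$

\begin{theorem}\label{T:ST}
There is a constant $C$ such that for all $x\in E$ with $|x|=1$,
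\begin{equation}\label{E:small}
\nu(|\partial h_x|\leq\varepsilon)\leq C\varepsilon^\alpha,\quad\varepsilon>0.
\end{equation}
Consequently, for all nonzero $x,z\in E$ the density $d\nu_z/d\nu_x$ is in weak $L_{p}(K,\nu_x)$ for $p=\log15/\log9$, and in $L_p(K,\nu_x)$ for all smaller $p$.
\end{theorem}

The main step is a uniform bound for negative moments of the matrix products. We write $\|x\|=\max_i|x_i|$ and fix $\tau:=2.9$. The congruence argument in the next proof is taken from \cite{Ts}.

\begin{proposition}\label{P:moments}
For all $n\geq0$ and $x\in E\setminus\{0\}$,
\[\Sigma_n(x):=\sum_{|w|=n}\|A_wx\|^{-\tau}\leq2\|x\|^{-\tau}.\]
\end{proposition}

\begin{proof}
Conjugation by a permutation of the coordinates permutes the $A_i$, so $\Sigma_n$ is invariant under such permutations. Put $z_0=(0,1,-1)$ and $z_1=(2,-1,-1)$. Up to a permutation and a scalar factor,
\[x=z_0+yz_1=(2y,1-y,-1-y),\quad0\leq y\leq1/3.\]
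Then $A_1x=z_0+3yz_1$ and
\[\|x\|=1+y,\quad\|A_1x\|=1+3y,\quad\|A_2x\|=3-3y,\quad\|A_3x\|=3+3y.\]
In particular, $\|x\|\leq\|A_ix\|\leq3\|x\|$ on all of $E$. Let
\[B(y):=\Sigma_1(x)=(1+3y)^{-\tau}+(3-3y)^{-\tau}+(3+3y)^{-\tau}.\]

\emph{Step 1.} We claim that if $3^ny\leq1/3$, then
\begin{equation}\label{E:lattice}
\sum_{|w|=n,\ w\neq1^n}\|A_wx\|^{-\tau}<0.412.
\end{equation}
Call an integer vector $z\in E$ \emph{admissible} if its coordinates are pairwise incongruent modulo $3$. In that case the $i$-th coordinate of $A_iz$ is divisible by $3$ and the other two are not. So $A_iz$ is admissible, and it determines $i$ and $z$. It follows that the vectors $A_wz$, with $|w|=n$ and $z$ one of the six permutations of $z_0$, are admissible and distinct.

Let $N_k$ be the number of words of length $n$ with $\|A_wz_0\|=k$. By symmetry, $6N_k$ is at most the number of admissible vectors on the hexagon $\|z\|=k$. The integer points of this hexagon are the images of $(j,k-j,-k)$, $0\leq j<k$, under the six maps generated by cyclic permutations and change of sign. Such a point is admissible only if $3$ does not divide $j+k$. Hence $N_k\leq(2k+1)/3$, and so $N_3\leq2$.

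A word $w\neq1^n$ has the form $1^ljw'$ with $j\neq1$. Since $A_1z_0=z_0$, $A_1z_1=3z_1$ and $\|A_jz_0\|=\|A_jz_1\|=3$, we get $\|A_wz_0\|\geq3$ and $\|A_wz_1\|\leq3^n$. Thus $\|A_wx\|\geq\|A_wz_0\|-1/3$. By convexity, the sum in (\ref{E:lattice}) is at most
\begin{align*}
2\Big(\frac83\Big)^{-\tau}+\sum_{k\geq4}\frac{2k+1}{3}\Big(k-\frac13\Big)^{-\tau}
&\leq2\Big(\frac83\Big)^{-\tau}+\int_{19/6}^\infty\Big(\frac23\xi^{1-\tau}+\frac59\xi^{-\tau}\Big)d\xi\\
&<0.1164+0.2953<0.412.
\end{align*}

\emph{Step 2.} The function $B$ is convex, $B(1/9)<0.523$ and $B(1/3)<0.29$. Therefore $B<0.523$ on $[1/9,1/3]$. Next, with $\theta=2y/(1+y)$,
\[(1+y)^\tau B(y)=(1+\theta)^{-\tau}+3^{-\tau}(1-\theta)^{-\tau}+3^{-\tau}.\]
This is convex in $\theta$, less than $0.99$ at $\theta=1/25$ and less than $0.66$ at $\theta=1/2$. Therefore $B(y)\leq\|x\|^{-\tau}$ for $1/49\leq y\leq1/3$.

\emph{Step 3.} We use induction on $n$, the case $n=0$ being trivial. By continuity we may assume $y>0$. If $y\geq1/49$, then
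\[\Sigma_n(x)=\sum_i\Sigma_{n-1}(A_ix)\leq2B(y)\leq2\|x\|^{-\tau}.\]
If $y<1/49$, then $\|x\|^{-\tau}>0.94$. Choose $m\geq1$ with $1/9<3^my\leq1/3$. For $n\leq m$, (\ref{E:lattice}) gives $\Sigma_n(x)\leq\|x\|^{-\tau}+0.412\leq2\|x\|^{-\tau}$. For $n>m$, the induction hypothesis and (\ref{E:lattice}) at level $m$ give
\begin{align*}
\Sigma_n(x)&=\sum_{|w|=m,\ w\neq1^m}\Sigma_{n-m}(A_wx)+\sum_i\Sigma_{n-m-1}(A_iA_1^mx)\\
&\leq2(0.412+B(3^my))<2\cdot0.935<2\|x\|^{-\tau}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ST}]
Let $x,z$ be orthonormal. For $|w|=n$ write $A_wz=\xi_nA_wx+z'$ with $z'\perp A_wx$. As $\det A_w=3^n$, we have $|z'|=\delta_n|A_wx|$ with $\delta_n=3^n|A_wx|^{-2}$. Regard $\xi_n$ and $\delta_n$ as step functions which take these values on $K_w$. Then $\xi_0=0$, and on $K_{wi}$,
\[|\xi_{n+1}-\xi_n|\leq|A_iz'|/|A_iA_wx|\leq3\delta_n.\]
With $X:=\sum_{n\geq0}\delta_n$ this gives $\nu_z(K_w)=(\xi_n^2+\delta_n^2)\nu_x(K_w)\leq9\int_{K_w}X^2d\nu_x$.

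Let $\rho=1+\tau/2=2.45$, and note that $3^\rho<15$. By Proposition \ref{P:moments},
\[\int_K\delta_n^\rho\,d\nu_x=(3^\rho/15)^n\sum_{|w|=n}|A_wx|^{-\tau}\leq C(3^\rho/15)^n.\]
Hence $X\in L_\rho(K,\nu_x)$, and the inequality for cells extends to Borel sets. Since $X\geq1$, we obtain $\nu\leq10X^2\nu_x$, that is, $|\partial h_x|^2\geq(10X^2)^{-1}$ a.e.

As $\delta_n\leq3^n$, we have $\sum_{n<m}\delta_n\leq3^m/2$. The Chebyshev and Minkowski inequalities yield
\[\nu_x(X>3^m)\leq C3^{-m\rho}\int_K\Big(\sum_{n\geq m}\delta_n\Big)^\rho d\nu_x\leq C15^{-m}.\]
So $\nu(X>3^m)\leq C\sum_{k\geq m}9^k15^{-k}\leq C3^{-m\alpha}$, which proves (\ref{E:small}). For the last assertion, note that $d\nu_z/d\nu_x\leq|z|^2|\partial h_x|^{-2}$ for any $z\in E$, that $\nu_x(|\partial h_x|\leq\varepsilon)\leq C\varepsilon^{2+\alpha}$, and that $1+\alpha/2=\log15/\log9$.
\end{proof}

\begin{corollary}\label{C:reverse}
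Let $3\leq p<\infty$. If $f$ is harmonic on an $n$-cell $K_w$, then
\[\|\one_{K_w}\partial f\|_p\leq C_p\,15^{n/2}25^{-n/p}\,\nu_f(K_w)^{1/2}.\]
\end{corollary}

\begin{proof}
We may assume that $f$ is real and $\nu_f(K_w)=1$. Then $\nu_f|_{K_w}\leq(\varphi_w)_\ast\nu$. Let $\sigma_1\geq\sigma_2\geq1$ be the singular values of $A_w$, and put $\varepsilon=\sigma_2/\sigma_1=\sigma_2^23^{-n}$. By (\ref{E:cells}) there is an orthonormal basis $x,z$ such that $\nu|_{K_w}=(\varphi_w)_\ast(J\nu)$ with
\[J=15^{-n}(\sigma_1^2|\partial h_x|^2+\sigma_2^2|\partial h_z|^2)\geq15^{-n}\sigma_1^2\max(|\partial h_x|,\varepsilon)^2.\]
Using (\ref{E:small}) and $p-2>\alpha$, we find
\[\int_{K_w}|\partial f|^pd\nu\leq\int_KJ^{1-p/2}d\nu\leq C15^{n(p/2-1)}\sigma_1^{2-p}\varepsilon^{2-p+\alpha}=C15^{np/2}25^{-n}\sigma_2^{2+2\alpha-p}.\]
The last factor is at most one because $2+2\alpha<3$.
\end{proof}

We now expand functions into piecewise harmonic ones. For $|w|=n\geq1$ let $\mathcal{B}_w$ be the space of continuous functions that are harmonic on each $(n+1)$-cell and vanish on $\mathcal{V}_n$ and outside $K_w$. Let $\mathcal{B}_\emptyset$ consist of those that are harmonic on each $1$-cell and vanish at $p_1$. These finite dimensional spaces are mutually $\E$-orthogonal. Every $f\in\F$ has an expansion
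\[f=f(p_1)+\sum_{n\geq0}f_n,\qquad f_n=\sum_{|w|=n}f_w,\quad f_w\in\mathcal{B}_w,\]
which converges in $\F$. If $\psi\in\mathcal{B}_w$, $|w|=n$ and $\E(\psi)=1$, then (\ref{E:scaling}), (\ref{E:cells}) and Corollary \ref{C:reverse} give, for $|v|\geq n$ and $3\leq p<\infty$,
\begin{equation}\label{E:bubble}
\|\psi\|_\infty\leq Cr^{n/2},\qquad\nu_\psi(K_v)\leq Cr^{|v|-n},\qquad\|\partial\psi\|_p\leq C_p15^{n/2}25^{-n/p}.
\end{equation}

\begin{theorem}\label{T:gradient}
With $p_\ast$ as in (\ref{E:exponents}),
\[\big\||\partial f|\big\|_{L_{p_\ast,2}}\leq C\|\Delta_\nu f\|_2,\quad f\in\dom\Delta_\nu.\]
The inclusion $\partial(\dom\Delta_\nu)\subset\Hh_p$ holds if and only if $p\leq p_\ast$.
\end{theorem}

\begin{proof}
Let $g\in L_q$ and $f=Gg$. We may assume $[g]=0$. From $\E(f_w)=\int g\overline{f_w}\,d\nu$ and (\ref{E:bubble}) we get $\E(f_w)^{1/2}\leq Cr^{n(3/2-1/q)}\|\one_{K_w}g\|_q$ for $|w|=n$. Define $p(q)$ by $25^{1/p(q)}=\frac95r^{-1/q}$, so that $p(2)=p_\ast$. Summation over the $n$-cells gives
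\begin{equation}\label{E:level}
\|\partial f_n\|_p\leq C\,25^{n/p(q)-n/p}\|g\|_q,\quad\max(3,q)\leq p<\infty.
\end{equation}

To reach the endpoint we use a standard splitting argument, often attributed to Bourgain. Let $q$ be close to $2$, let $\|g\|_q=1$ and $y=25^{m/p(q)}$ with $m\geq1$. Then $3<p(q)<4$. Chebyshev's inequality and (\ref{E:level}), with $p=4$ and $p=3$ respectively, show that
\[\nu\Big(\sum_{n<m}|\partial f_n|>y\Big)+\nu\Big(\sum_{n\geq m}|\partial f_n|>y\Big)\leq C25^{-m}=Cy^{-p(q)}.\]
So the sublinear map $g\mapsto|\partial Gg|$ is of weak type $(q,p(q))$ for all $q$ near $2$. Since $1/p(q)$ is a nonconstant affine function of $1/q$, the Marcinkiewicz theorem in Lorentz spaces \cite[Theorem V.3.15]{SW} shows that it is bounded from $L_{2,2}=L_2$ to $L_{p_\ast,2}\subset L_{p_\ast}$.

For sharpness consider the words $v_n=1^n23^n$. By (\ref{E:turn}) the norm of $A_{v_n}$ is at most $C3^n$, and its determinant is $3^{2n+1}$. Both singular values are thus comparable to $3^n$. By (\ref{E:cells}), uniformly in $n$,
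\begin{equation}\label{E:round}
\nu|_{K_{v_n}}\asymp25^{-n}(\varphi_{v_n})_\ast\nu,\qquad\nu_t(K_{v_n})\asymp25^{-n}.
\end{equation}
The function $\chi_{n-1}t$ equals $t$ on $K_{v_n}$, so $\|\partial(\chi_{n-1}t)\|_p\geq c25^{-n/p}$ for $p\geq2$ by H\"older's inequality. By Lemma \ref{L:cutoff} its graph norm is at most $C(5/27)^{n/2}=C25^{-n/p_\ast}$. The closed graph theorem now rules out the inclusion for $p>p_\ast$.
\end{proof}

\section{Magnetic Schr\"odinger operators}\label{S:magnetic}

Throughout this section $a\in\Hh$ and $V\in L_1$ are real. Following \cite{HT}, let
\[\E^{a,V}(f,g):=\langle(-i\partial-a)f,(-i\partial-a)g\rangle_\Hh+\int_KVf\overline g\,d\nu,\quad f,g\in\F.\]
Part (i) of the next proposition is essentially \cite[Theorem 4.1]{HR}, and the identity in (ii) is that of \cite[Proposition 4.1]{HT}.

\begin{proposition}\label{P:form}\mbox{}
\begin{enumerate}
\item[(i)] The form $(\E^{a,V},\F)$ is closed and bounded below, and its form norm is equivalent to the norm of $\F$.
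\item[(ii)] If $\partial^\ast a\in L_2$ and $W:=i\partial^\ast a+|a|^2+V$, then
\[\E^{a,V}(f,g)=\E(f,g)+\int_K(2i\,\partial f\cdot a+Wf)\overline g\,d\nu,\quad f,g\in\F.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{E:expand}
\E^{a,V}(f,g)=\E(f,g)+i\langle\partial f,ga\rangle_\Hh-i\langle fa,\partial g\rangle_\Hh+\int_K(|a|^2+V)f\overline g\,d\nu.
\end{equation}
Hence $|\E^{a,V}(f)-\E(f)|\leq\frac14\E(f)+(5\|a\|_2^2+\|V\|_1)\|f\|_\infty^2$, and (\ref{E:sup}) gives (i). By the Leibniz rule, $\int(\partial^\ast a)f\overline g\,d\nu=-\langle fa,\partial g\rangle_\Hh-\langle\partial f,ga\rangle_\Hh$, which gives (ii).
\end{proof}

Let $H^{a,V}$ be the self-adjoint operator in $L_2$ associated with this form. Suppose that $\partial^\ast a$ and $W$ are in $L_2$. By (ii), a function $f\in\dom\Delta_\nu$ belongs to $\dom H^{a,V}$ if and only if $\partial f\cdot a\in L_2$, and then
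\begin{equation}\label{E:operator}
H^{a,V}f=-\Delta_\nu f+2i\,\partial f\cdot a+Wf.
\end{equation}

\begin{theorem}\label{T:main}
Let $a\in\Hh$ and $V\in L_1$ be real, and suppose that the negative part of $V$ is in $L_2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal{D}\subset\dom H^{a,V}$, and $H^{a,V}$ is essentially self-adjoint on $\mathcal{D}$.
\item[(ii)] $\one\in\dom H^{a,V}$.
\item[(iii)] $a\in\Hh_4$, $\partial^\ast a\in L_2$ and $V\in L_2$.
\end{enumerate}
\end{theorem}

By Theorem \ref{T:gradient}, H\"older's inequality does not control the first order term of (\ref{E:operator}) on $\dom\Delta_\nu$. We show instead that the adjoint equation gains regularity when it is iterated twice. For $\omega\in\Hh_1$ define $\Pi_w\omega\in\mathcal{B}_w$ by
\[\E(\psi,\Pi_w\omega)=\int_K\partial\psi\cdot\omega\,d\nu,\quad\psi\in\mathcal{B}_w.\]
This makes sense because $\partial\psi$ is bounded. Put $\Pi_n=\sum_{|w|=n}\Pi_w$. The argument depends on the inequality
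\[\kappa:=3^{1/2}r^{5/4}=(2187/3125)^{1/4}<1.\]

\begin{lemma}\label{L:twice}
Let $\omega\in\Hh_{4/3}$ and $a\in\Hh_4$.
\begin{enumerate}
\item[(i)] The series $\Pi\omega:=\sum_n\Pi_n\omega$ converges in $L_{4/3}$, $\|\Pi\omega\|_{4/3}\leq C\|\omega\|_{4/3}$, and
\begin{equation}\label{E:dual}
-\int_K\Delta_\nu f\:\overline{\Pi\omega}\,d\nu=\int_K\partial f\cdot\omega\,d\nu,\quad f\in\mathcal{P}.
\end{equation}
If $\omega\in\Hh$, the series converges in $\F$.
\item[(ii)] For all $n$ we have $\|\Pi_n((\Pi\omega)a)\|_\infty\leq C\kappa^n\|a\|_4\|\omega\|_{4/3}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p=4$ the last bound in (\ref{E:bubble}) is $C3^{n/2}$. For $|v|=m$ this gives $\E(\Pi_v\omega)^{1/2}\leq C3^{m/2}\|\one_{K_v}\omega\|_{4/3}$, and therefore
\begin{equation}\label{E:coefficient}
\|\Pi_v\omega\|_\infty\leq C(3r)^{m/2}\|\one_{K_v}\omega\|_{4/3}.
\end{equation}
Since $\nu(K_v)\leq2r^m$, it follows that $\|\Pi_m\omega\|_{4/3}\leq C\kappa^m\|\omega\|_{4/3}$. For $f\in\mathcal{P}$,
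\[-\int_K\Delta_\nu f\:\overline{\Pi_m\omega}\,d\nu=\E(f_m,\Pi_m\omega)=\int_K\partial f_m\cdot\omega\,d\nu.\]
By (\ref{E:level}) with $p=q=4$ we have $\|\partial f_m\|_4\leq C\kappa^m\|\Delta_\nu f\|_4$, so summation yields (\ref{E:dual}). If $\omega\in\Hh$, the fields $\partial\Pi_m\omega$ are the projections of $\omega$ onto mutually orthogonal subspaces. This proves (i).

For (ii) let $\|a\|_4=\|\omega\|_{4/3}=1$. Take $\psi\in\mathcal{B}_w$ with $|w|=n$ and $\E(\psi)=1$. If $|v|=m\geq n$, then (\ref{E:bubble}) and H\"older's inequality give
\[\int_{K_v}|\partial\psi||a|\,d\nu\leq\nu_\psi(K_v)^{1/2}\nu(K_v)^{1/4}\|\one_{K_v}a\|_4\leq Cr^{(m-n)/2}r^{m/4}\|\one_{K_v}a\|_4.\]
We combine this with (\ref{E:coefficient}). For $m\geq n$ we obtain
\[\int_K|\partial\psi||a||\Pi_m\omega|\,d\nu\leq Cr^{-n/2}\kappa^m\sum_{|v|=m}\|\one_{K_v}a\|_4\|\one_{K_v}\omega\|_{4/3}\leq Cr^{-n/2}\kappa^m.\]
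For $m<n$ the same integral is at most $C(3r)^{m/2}r^{n/4}$, because $\psi$ is supported in $K_w$. As $3r>1$, these terms add up to at most $C(3r)^{n/2}r^{n/4}=Cr^{-n/2}\kappa^n$. Altogether $\E(\Pi_w((\Pi\omega)a))^{1/2}\leq Cr^{-n/2}\kappa^n$, and the first bound in (\ref{E:bubble}) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Write $H=H^{a,V}$. Since $\one\in\mathcal{D}$, (i) implies (ii). Assume (ii). For real $g\in\F$, (\ref{E:expand}) gives
\[\int_K(H\one)g\,d\nu=-i\langle a,\partial g\rangle_\Hh+\int_K(|a|^2+V)g\,d\nu.\]
Taking imaginary and real parts shows that $\partial^\ast a\in L_2$ and $|a|^2+V\in L_2$. As the negative part of $V$ is in $L_2$, (iii) follows.

Assume (iii). Functions in $\mathcal{D}$ and in $\mathcal{P}$ have bounded gradients, so they lie in $\dom H$ and satisfy (\ref{E:operator}). Choose $\mu$ with $H+\mu\geq1$. We must show that a function $u\in L_2$ orthogonal to $(H+\mu)\mathcal{D}$ is zero. By Proposition \ref{P:approx}, $u$ is also orthogonal to $(H+\mu)\mathcal{P}$. Since $ua\in\Hh_{4/3}$, we may set
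\[Tu:=\Pi(2iua),\qquad g:=(\overline W+\mu)u\in L_1.\]
Orthogonality to $(H+\mu)\one$ means $[g]=0$. By (\ref{E:operator}) and (\ref{E:dual}),
\[0=\langle(H+\mu)f,u\rangle=-\int_K\Delta_\nu f\:\overline{(u-Tu+Gg)}\,d\nu,\quad f\in\mathcal{P}.\]
Here $\Delta_\nu f$ ranges over all step functions of mean zero. Thus $u-Tu+Gg$ is constant, and $u=Tu+\tilde u$ with $\tilde u\in\F$. Substituting this into the definition of $Tu$ gives
\[Tu=\sum_n\Pi_n(2i(Tu)a)+\sum_n\Pi_n(2i\tilde ua).\]
By Lemma \ref{L:twice}, the first series converges uniformly and the second converges in $\F$. So $u$ is bounded. But then $ua\in\Hh$, hence $Tu\in\F$ and $u\in\F$. Now $\E^{a,V}(f,u)+\mu\langle f,u\rangle=0$ for all $f\in\mathcal{P}$, and by density for $f=u$. Therefore $u=0$.
\end{proof}

We turn to the domain of the Laplacian. It contains $\one$, so in the setting of Theorem \ref{T:main} it can be a core only if condition (iii) there holds.

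\begin{theorem}\label{T:domain}
Let $a\in\Hh_4$, $\partial^\ast a\in L_2$ and $V\in L_2$.
\begin{enumerate}
\item[(i)] The space $\dom\Delta_\nu$ is a core for $H^{a,V}$ if and only if
\begin{equation}\label{E:multiplier}
|a||\partial f|\in L_2\quad\text{for all }f\in\dom\Delta_\nu.
\end{equation}
In this case $\dom H^{a,V}=\dom\Delta_\nu$.
\item[(ii)] Condition (\ref{E:multiplier}) holds if $\nu(|a|>y)\leq Cy^{-q_\ast}$ for some $C$ and all $y>0$.
\item[(iii)] Let $\Lambda(y)\to\infty$ as $y\to\infty$. There is a real $a\in\bigcap_{q<q_\ast}\Hh_q$ with $\partial^\ast a=0$ and $\nu(|a|>y)\leq\Lambda(y)y^{-q_\ast}$ for large $y$, for which (\ref{E:multiplier}) fails.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The fibers are one-dimensional, so $|\partial f\cdot a|=|a||\partial f|$. Hence (\ref{E:multiplier}) is equivalent to $\dom\Delta_\nu\subset\dom H$. Assume it holds. By the closed graph theorem, $Rg:=2i\,\partial Gg\cdot a$ defines a bounded operator on $L_2$. For step functions $g$ and $u\in L_2$, (\ref{E:dual}) gives $\langle Rg,u\rangle=-\int(g-[g])\overline{Tu}\,d\nu$. So $Tu=[Tu]-R^\ast u$. Thus $T$ is bounded on $L_2$ and differs from $-R^\ast$ by an operator of rank at most one.

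By Lemma \ref{L:twice} (ii), $T^2$ is a norm convergent sum of operators of finite rank. Hence $R^2$ is compact. Then $I+\theta R$ is invertible modulo compact operators for $0\leq\theta\leq1$, and so $I+R$ is Fredholm of index zero. With $\mu$ as before,
\[(H+\mu)(Gg+[g])=(I+R)g-[g]+(W+\mu)(Gg+[g]).\]
The last two terms are compact in $g$, because $G:L_2\to C(K)$ is compact. Consequently $H+\mu:\dom\Delta_\nu\to L_2$ is Fredholm of index zero. It is injective, hence onto, and so $\dom H=\dom\Delta_\nu$.

(ii) Use Theorem \ref{T:gradient} and H\"older's inequality $L_{q_\ast,\infty}\cdot L_{p_\ast,2}\subset L_2$ for Lorentz spaces, \cite{ON}.

(iii) We use the circulations around the holes of $K$, cf. \cite{CGIS}. On $K_i$ let $b$ be the gradient of the harmonic function with values $0,1,-1$ at $\varphi_i(p_i)$, $\varphi_i(p_{i+1})$, $\varphi_i(p_{i-1})$, indices modulo $3$. The fluxes vanish on $\mathcal{V}_0$ and cancel at the three midpoints, so $\partial^\ast b=0$. The integral $\int_{K_i}\partial h_x\cdot b\,d\nu$ is a fixed nonzero multiple of $x_{i+1}-x_{i-1}$. Hence $\|\partial h_x\cdot b\|_1\geq c|x|$.

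Let $b_n$ be the field obtained by the same construction in the cell $K_{v_n}$ of (\ref{E:round}), extended by zero and normalized by $\|b_n\|_\infty=1$. Then $\partial^\ast b_n=0$, and $\|b_n\|_2\asymp5^{-n}$ by (\ref{E:round}). By (\ref{E:scaling}),
\[\|\partial t\cdot b_n\|_1\geq c\,\nu_t(K_{v_n})^{1/2}\|b_n\|_2\geq c25^{-n},\]
and the Cauchy-Schwarz inequality gives $\|\partial t\cdot b_n\|_2\geq c5^{-n}$.

Let $1\leq\beta_n\leq n$ increase to infinity. Put $y_n=\beta_n25^{n/q_\ast}$ and $a=\sum_{n\geq1}y_nb_n$. The cells $K_{v_n}$ do not overlap. The series converges in $\Hh_q$ for $q<q_\ast$, and $\partial^\ast a=0$. For $y_{n-1}\leq y<y_n$ we have
\[\nu(|a|>y)\leq C25^{-n}\leq C\beta_n^{q_\ast}y^{-q_\ast}.\]
As $y\geq25^{(n-1)/q_\ast}$, this is the required bound if $\beta_n$ grows slowly enough. On the other hand,
\[\|\partial(\chi_{n-1}t)\cdot a\|_2\geq cy_n5^{-n}=c\beta_n25^{-n/p_\ast},\]
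while the graph norm of $\chi_{n-1}t$ is at most $C25^{-n/p_\ast}$. By the closed graph theorem (\ref{E:multiplier}) fails.
\end{proof}

\begin{remark}
No condition on $\partial^\ast a$ appears in \cite[Theorem 4.1]{HT}, but one is needed even for bounded $a$. For $a=\partial h_x$, $x\neq0$, the distributional divergence is a nonzero combination of point masses, so $\one\notin\dom H^{a,0}$. Without such a condition, the assertion about $\dom\Delta_\nu$ in \cite{HT} has to be read as saying that it is a form core. In that reading it holds for all $a\in\Hh$ and $V\in L_1$ by Proposition \ref{P:form}.
\end{remark}

\section{Other fractals}\label{S:other}

If $a$ is bounded and $\partial^\ast a,V\in L_2$, then Proposition \ref{P:form} (ii) gives $\dom H^{a,V}=\dom\Delta_\nu$ at once. This argument applies to the finitely ramified fractals of \cite[Section 5]{HT}. We show that in this generality boundedness cannot be replaced by any $L_q$ condition.

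Now let $K$ be the gasket on a regular simplex with corners $p_1,\dots,p_N$, with its standard energy and Kusuoka measure, \cite{Ki93,Ku89}. Here $r=N/(N+2)$ and $E\subset\mathbb{R}^N$. Up to constants $h_x\circ\varphi_i=(N+2)^{-1}h_{A_ix}$, where $(A_ix)_i=Nx_i$ and $(A_ix)_j=x_j-x_i$ for $j\neq i$. Formula (\ref{E:turn}) holds with $N$ in place of $3$. Formulas (\ref{E:scaling}) and (\ref{E:operator}) and Proposition \ref{P:form} are unchanged.

\begin{theorem}\label{T:counter}
Let $4\leq q<\infty$. For every sufficiently large $N$ there is a real $a\in\Hh_q$ with $\partial^\ast a=0$ such that $H^{a,0}$ is not essentially self-adjoint on $\dom\Delta_\nu\cap\dom H^{a,0}$. In particular, the test functions lie in $\dom H^{a,0}$ but do not form a core.
\end{theorem}

We first construct one building block. Let $N\geq5$, let $p_{ij}=\varphi_i(p_j)$, and let $g_i$ be the harmonic function with $g_i(p_j)=\delta_{ij}$. Permutations of the corners act on $K$ by isometries. Let $\Gamma$ be the group of order four generated by $(23)$ and $(45)$. Let $\psi$ be harmonic on each $1$-cell, equal to $1$ at $p_{24}$ and $p_{35}$, to $-1$ at $p_{25}$ and $p_{34}$, and to $0$ on the rest of $\mathcal{V}_1$. For $m\geq1$ put
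\[S:=K_2\cup K_3,\qquad\ell(f):=\int_S|\psi|\,d\nu_{f,g_1},\qquad\Theta_m:=\varphi_4\circ(12)\circ\varphi_1^m,\]
so that $\Theta_m(K)=K_{42^m}$. Let $\zeta_m\in\F$ be the real function of mean zero with
\begin{equation}\label{E:zeta}
\E(f,\zeta_m)=r^{-m-1}\sum_{\gamma\in\Gamma}\sgn(\gamma)\,\ell(f\circ\gamma\circ\Theta_m),\quad f\in\F.
\end{equation}

\begin{lemma}\label{L:block}\mbox{}
\begin{enumerate}
\item[(i)] The field $\one_S\sgn(\psi)\,\partial g_1$ is divergence free.
\item[(ii)] The functions $\zeta_m$ are uniformly bounded and vanish on $\mathcal{V}_0$. On $S$ we have $\zeta_m=c_m\psi$, and $c_m$ has a positive limit.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $k=g_4-g_5$. For $d=2,3$ we have $\psi\circ\varphi_d=\pm k$, and $g_1\circ\varphi_d=(g_1-g_d)/(N+2)$ up to a constant. So it suffices to show that $\int_K\sgn(k)\,d\nu_{f,g}=0$ for $g=g_1-g_d$ and all real $f\in\F$. By symmetry we may assume that $f$ is odd under $(45)$.

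All zeros of $k$ are fixed by $(45)$. Indeed, a point with an address avoiding $4$ and $5$ is fixed. If the word $w$ avoids $4$ and $5$, then $k\circ\varphi_w$ is a positive multiple of $k$. Moreover $k\circ\varphi_4\geq(1-g_5)/(N+2)$, which is positive away from $p_5$. So the only zero in $K_{w4}\cup K_{w5}$ is the fixed point $\varphi_w(p_{45})$.

Thus $f$ vanishes on $\{k=0\}$. The truncations $f_\varepsilon=\sgn(f)(|f|-\varepsilon)_+$ vanish near this set and converge to $f$ in $\F$, \cite[Theorem 1.4.2]{FOT}. The function $\sgn(k)f_\varepsilon$ is in $\F$ and has gradient $\sgn(k)\partial f_\varepsilon$. It vanishes at $p_1$ and $p_d$, the only corners where $g$ has nonzero flux. Hence $\int\sgn(k)\,d\nu_{f_\varepsilon,g}=\E(\sgn(k)f_\varepsilon,g)=0$, and we let $\varepsilon\to0$.

(ii) By (\ref{E:zeta}), $\zeta_m\circ\gamma=\sgn(\gamma)\zeta_m$ for $\gamma\in\Gamma$. Every point of $\mathcal{V}_1$ outside the orbit of $p_{24}$ is fixed by $(23)$ or $(45)$. So $\zeta_m=c_m\psi$ on $\mathcal{V}_1$ for some $c_m$. The same holds on $S$, since $\zeta_m$ is harmonic on $K_2$ and on $K_3$. Modulo constants,
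\[r^{-m}\psi\circ\Theta_m=r^{-m}(g_1-g_3)\circ\varphi_1^m\longrightarrow\tfrac{N}{N-1}\,g_1,\]
because $N^{-m}A_1^m\to P_1$. As $\nu_{g_1}$ charges every cell, it follows that
\[c_m\E(\psi)=\E(\psi,\zeta_m)=4r^{-m-1}\ell(\psi\circ\Theta_m)\longrightarrow\frac{4N}{r(N-1)}\,\ell(g_1)>0.\]
By (\ref{E:zeta}) and (\ref{E:scaling}) we have $\E(\zeta_m)\leq Cr^{-m}$. So the oscillation of $\zeta_m$ on each of the four cells $\gamma(K_{42^m})$ is at most $C$. Such a cell contains $\gamma(p_{24})$, where $|\zeta_m|=|c_m|$. Finally, $\zeta_m$ is $\E$-orthogonal to all functions that vanish on the four cells, so $|\zeta_m|$ attains its maximum on them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:counter}]
We construct $a$ together with an unbounded function $u\in L_2$ that solves the adjoint equation up to a bounded functional on $\F$.

Fix an integer $\lambda\geq2q$, and let $N\geq5$ be so large that $\delta:=\lambda\log(1/r)/\log N<1/q$. Put $\beta=1-1/q$ and, for $j\geq1$,
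\[n_j=\lambda^jn_0,\qquad m_j=n_j-n_{j-1}-1,\qquad M_j=N^{n_{j-1}}.\]
Here the integer $n_0$ is so large that $c_{m_j}\geq c>0$ for all $j$. Note that $M_{j+1}=M_j^\lambda$ and $r^{-n_j}=M_j^\delta$, and that $\sum_jC^jM_j^{-\varepsilon}<\infty$ for all $C,\varepsilon>0$.

Let $\mathcal{M}_0$ consist of the map $\varphi_1^{n_0}$, to which we give the sign $+1$. Let $\mathcal{M}_j$ consist of the maps $\Phi\circ\gamma\circ\Theta_{m_j}$ with $\Phi\in\mathcal{M}_{j-1}$ and $\gamma\in\Gamma$, with sign $\sgn(\Phi)\sgn(\gamma)$. The $4^j$ maps in $\mathcal{M}_j$ take $K$ onto distinct $n_j$-cells. The set $S_j=\bigcup_{\Phi\in\mathcal{M}_j}\Phi(S)$ meets the cells of the next generation in finitely many points. For $\Phi\in\mathcal{M}_j$ let $g_\Phi$ be the harmonic function on $K$ with $g_\Phi\circ\Phi=g_1$. Extending functions on cells by zero, we define
\begin{align*}
a_j&:=M_j^{-\beta}\sum_{\Phi\in\mathcal{M}_j}\big((\one_S\sgn\psi)\circ\Phi^{-1}\big)\,\partial g_\Phi,\quad j\geq1,\\
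u_j&:=Y_j\sum_{\Phi\in\mathcal{M}_j}\sgn(\Phi)\,\zeta_{m_{j+1}}\circ\Phi^{-1},\quad j\geq0,
\end{align*}
where $Y_0=1$ and $Y_{j-1}=2ic_{m_{j+1}}M_j^{-\beta}Y_j$. By Lemma \ref{L:block} and (\ref{E:scaling}) we have $\partial^\ast a_j=0$, $u_j\in\F$ and
\begin{equation}\label{E:cancel}
\E(f,u_{j-1})=\overline{Y_{j-1}}\,r^{-n_j}\sum_{\Phi\in\mathcal{M}_j}\sgn(\Phi)\,\ell(f\circ\Phi)=\langle\partial f,2iu_ja_j\rangle_\Hh,\quad f\in\F.
\end{equation}

\emph{The potential.} Each $\Phi\in\mathcal{M}_j$ equals $\Phi'\circ\varphi_1^{m_j}$, where $\Phi'$ maps $K$ onto an $(n_{j-1}+1)$-cell. Modulo constants $g_\Phi\circ\Phi'=r^{-m_j}g_1$. The maps $A_i^{-1}$ have norm one, so
\[|\partial g_\Phi|\leq\E(g_\Phi)^{1/2}\leq C(N+2)^{n_{j-1}}r^{-m_j}\leq CM_j^{1+\delta}.\]
Thus $\|a_j\|_\infty\leq CM_j^{1+\delta-\beta}$, while $\|a_j\|_2\leq C2^jM_j^{\delta-\beta}$ by (\ref{E:scaling}). Hence $\|a_j\|_q\leq C2^jM_j^{\delta-1/q}$. So $a:=\sum_ja_j$ is a real divergence free element of $\Hh_q$.

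\emph{The solution.} We have $|Y_j|\leq C^j(M_1\cdots M_j)^\beta\leq C^jM_j^{\beta'}$ with $\beta'=\beta\lambda/(\lambda-1)$. Since $\beta\leq1-2/\lambda$, we have $\beta'<1-1/\lambda$. For $j\geq2$ and $\Phi\in\mathcal{M}_j$, the word $v$ with $K_v=\Phi(K)$ ends in $1^{m_{j-1}}42^{m_j}$, up to a permutation of the letters. By (\ref{E:turn}) the norm of $A_v$ is at most $CN^{n_j-m_{j-1}}$. Therefore
\[\nu(K_v)\leq Cr^{n_j}N^{-2m_{j-1}}\leq CM_j^{-2(1-1/\lambda)},\qquad\|u_j\|_2\leq C^jM_j^{\beta'-1+1/\lambda},\]
and $u:=\sum_ju_j$ converges in $L_2$. Almost everywhere on $S_j$ it equals the continuous function $u_0+\dots+u_j$. Since $\max_{S_j}|u_j|\geq c|Y_j|$, $\|u_k\|_\infty\leq C|Y_k|$ and $|Y_j/Y_{j-1}|\to\infty$, the function $u$ is not essentially bounded.

\emph{The error.} For $j\geq2$ we have $\|(u_0+\dots+u_{j-1})a_j\|_2\leq C^jM_j^{1/\lambda+\delta-\beta}$, and the exponent is negative. So $\omega:=\sum_{j\geq1}(u_0+\dots+u_{j-1})a_j$ is in $\Hh$.

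Let $H=H^{a,0}$ and $f\in\dom\Delta_\nu\cap\dom H$. Both $\Delta_\nu f$ and $\partial f\cdot a$ are in $L_2$, so we may integrate term by term. By (\ref{E:cancel}),
\[\langle-\Delta_\nu f+2i\,\partial f\cdot a,u\rangle=\sum_{j\geq1}\Big(\E(f,u_{j-1})+2i\langle\partial f,(u_0+\dots+u_j)a_j\rangle_\Hh\Big)=2i\langle\partial f,\omega\rangle_\Hh.\]
As $|a|^2u\in L_1$, it follows from (\ref{E:operator}) that $|\langle(H+1)f,u\rangle|\leq C\|f\|_\F$. By Proposition \ref{P:form} (i) and the Riesz representation theorem there is $\tilde u\in\F$ with $\langle(H+1)f,u\rangle=\langle(H+1)f,\tilde u\rangle$ for all such $f$. Since $\tilde u$ is bounded, $u-\tilde u\neq0$. Thus $H+1$ does not have dense range on $\dom\Delta_\nu\cap\dom H$, and this space is not a core.
\end{proof}

\begin{remark}
The Leinfelder-Simader criterion therefore holds for $N=3$ and fails for all large $N$. We do not know the smallest $N$ for which it fails.
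\end{remark}

\end{document}
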